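\documentclass{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Px}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lag}{\mathcal{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\accept}{\textsc{Accept}}
\newcommand{\reject}{\textsc{Reject}}

\begin{document}
\begin{frontmatter}

\title{Distribution-Free Testing of Piecewise Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many samples are needed to test whether a function on the real line is $k$-piecewise when the distribution of the data is unknown. For unions of $k$ intervals and for $k$-piecewise constant functions, the passive sample complexity is $\Theta(k/(\eps\ln k))$. Testing these classes is therefore easier than PAC learning them, which answers an open question of Ferreira Pinto Jr.\ and Harms. More generally, suppose the pieces come from a class of graph dimension $d$ whose members cross with probability zero. Then a tester that may request $q\ge\mathrm{poly}(d/\eps)$ labels needs only $O\big(d^2k/(\eps(d+\ln\min\{q,k\}))\big)$ samples. For piecewise polynomials this is optimal in all four parameters. Finally, with no assumption on crossings, on the distribution, or on label noise, the error rate of the best $k$-piecewise function can be estimated to any fixed accuracy from $O(d^2k/(d+\ln k))$ samples, and this too is optimal.
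\end{abstract}

\end{frontmatter}

\section{Introduction}

One of the original motivations for property testing is model selection \cite{ggr}. Before paying for enough data to learn a function $f$ using a class $\F$, one would like to check, from less data, whether $f$ belongs to $\F$ or is far from it. To serve this purpose, a tester should work under the same conditions as a PAC learner, whose examples come from an \emph{unknown} distribution. Few classes are known to be easier to test than to learn under these conditions, and the question has been open even for unions of intervals \cite{parity}. This article answers it for piecewise functions on the real line.

Let $\H$ be a set of measurable functions $\reals\to\Y$. Following Hanneke and Yang \cite{hy}, let $\F_k(\H)$ be the set of functions $f$ for which $\reals$ can be partitioned into at most $k$ intervals, on each of which $f$ coincides with a member of $\H$.\footnote{The intervals in \cite{hy} are half-open. We allow arbitrary intervals, and our results hold under either convention. We assume $\Y$ is a standard Borel space and, as is usual in VC theory, that $\H$ is regular enough for the events we consider to be measurable.} The main examples are $\H$ the constant functions, and $\H$ the real polynomials of degree at most $p$.

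For a distribution $\Px$ on $\reals$, write $\rho(f,g)=\Px(x:f(x)\ne g(x))$ and $\rho(f,\F)=\inf_{g\in\F}\rho(f,g)$. We say that $\Px$ \emph{separates} $\H$ if
\begin{equation}\label{eq:sep}
\Px(x:h(x)=h'(x))=0\quad\text{for all distinct }h,h'\in\H.
\end{equation}

\begin{definition}\label{def:tester}
An $s$-sample $q$-query distribution-free $\eps$-tester for $\F_k(\H)$ is a randomized algorithm that draws at most $s$ independent points from an unknown distribution $\Px$, and sequentially requests the value of $f$ at no more than $q$ of them. For every measurable $f$ and every $\Px$ that separates $\H$:
\begin{itemize}
\item if $f\in\F_k(\H)$, it outputs \accept\ with probability at least $2/3$;
\item if $\rho(f,\F_k(\H))\ge\eps$, it outputs \reject\ with probability at least $2/3$.
\end{itemize}
The tester is \emph{passive} if $q=s$, and \emph{active} in general.
\end{definition}

\noindent{\bf Remark on separation:} \emph{Every} distribution separates the constant functions, so in that case Definition~\ref{def:tester} places no restriction on $\Px$. Every atomless distribution separates the polynomials. The \emph{zero-measure crossings} property assumed in \cite{hy} is \eqref{eq:sep} with Lebesgue measure in place of $\Px$; it implies \eqref{eq:sep} for all absolutely continuous $\Px$. Our third theorem dispenses with \eqref{eq:sep}.

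\subsection{Related Work: Testing Versus Learning}

Under the uniform distribution, piecewise functions are much easier to test than to learn. Strengthening a result of Kearns and Ron \cite{kr}, Balcan, Blais, Blum, and Yang \cite{bbby} showed that, for fixed $\eps$, unions of $k$ intervals can be tested passively with $O(\sqrt k)$ samples and actively with $O(1)$ queries. Hanneke and Yang \cite{hy} extended the first bound to piecewise constant functions, and obtained a number of queries independent of $k$ for general $\H$ with zero-measure crossings. Blum and Hu \cite{bh} gave an active algorithm that estimates the distance to unions of intervals. These works handle an unknown $\Px$ by first estimating its distribution function. Their sample sizes for that step are at least linear in $k$, so in the passive setting nothing is saved over learning.

For passive testing of unions of $k$ intervals under an unknown distribution, Blais, Ferreira Pinto Jr., and Harms \cite{bfh} proved a lower bound of $\Omega(k/\ln k)$, which extends to $\Omega(k/(\eps\ln k))$ \cite{parity}. The best upper bound was the $O(k/\eps)$ obtained by learning. Ferreira Pinto Jr.\ and Harms \cite{parity} showed that the problem is equivalent to testing support size from the \emph{parity trace}, in which only the parities of the sorted sample are revealed, and left its complexity open.

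The analogous logarithmic gap has since been closed in two other cases, with opposite outcomes. For halfspaces, testing is as hard as learning \cite{halfspaces}. For functions of bounded support, and for the equivalent problem of testing the support size of a distribution, the logarithm can be saved \cite{gr,support}. The optimal dependence on $\eps$ for support size was found recently by Wang \cite{wang} and by Bao, Gao, and Yao \cite{bgy}. Those testers count repetitions of domain elements. That information is unavailable in our problem: the tester does not know whether two equally labeled points lie in the same piece, and no point need ever repeat.

\subsection{The Graph Dimension}

As in \cite{hy}, we measure the complexity of $\H$ by its \emph{graph dimension} $d$, the VC dimension of the sets $\{(x,h(x)):x\in\reals\}$, $h\in\H$. We assume $1\le d<\infty$. The constant functions have $d=1$, and the polynomials of degree at most $p$ have $d=p+1$.

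We will need a standard count. Cut a sequence of $n=10dj$ pairs $(x,y)$ into $j$ consecutive blocks, possibly empty, and use one $h\in\H$ on each block. By Sauer's lemma and the AM--GM inequality, the number of patterns of mistakes obtainable in this way is at most $\binom{n+j}{j}(11e)^{dj}\le(11e)^{2dj}<2^n$. So the mistake sets of functions with $j$ pieces have VC dimension less than $10dj$.

\subsection{Main Results}

Throughout, $k\ge2$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are numerical. The first result is proved in Section~\ref{sec:testing}.

\begin{theorem}\label{thm:upper}
For any $\H$ and any $\eps\in(0,1/2)$, there is a passive distribution-free $\eps$-tester for $\F_k(\H)$ with
\[
s=O\!\left(\frac{dk}{\eps}\cdot\frac{d}{d+\ln k}\right).
\]
Moreover, for a numerical constant $C$ and every $q\ge(d/\eps)^C$, there is an $s$-sample $q$-query distribution-free $\eps$-tester with
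\[
s=O\!\left(\frac{dk}{\eps}\cdot\frac{d}{d+\ln\min\{q,k\}}\right).
\]
\end{theorem}

With the lower bound of \cite{bfh,parity}, this shows that the passive sample complexity of testing unions of $k$ intervals is $\Theta(k/(\eps\ln k))$.\footnote{To test unions of $k$ intervals, map $\reals$ monotonically into $(0,1)$ and add atoms of mass $1/3$ and label $0$ at both endpoints. Then test, with parameter $\eps/3$, for $2k+1$ constant pieces with $\Y=\{0,1\}$.} The theorem also contains the optimal bound for testing support size \cite{wang,bgy}: take $\H$ to be the constants and $f(x)=x$.

The second result, proved in Section~\ref{sec:lower}, is a matching lower bound. Its new features are the dependences on $d$ and on $q$.

\begin{theorem}\label{thm:lower}
Let $\H$ be the real polynomials of degree at most $d-1$. For any $\eps\in(0,1/30)$ and $q\ge1$, every $s$-sample $q$-query distribution-free $\eps$-tester for $\F_k(\H)$ has
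\[
s=\Omega\!\left(\frac{dk}{\eps}\cdot\frac{d}{d+\ln\min\{q,k\}}\right).
\]
For every $\H$ with zero-measure crossings, the same bound holds with $d$ replaced by $1$.
\end{theorem}

Thus every fixed class $\H$ considered in \cite{hy} has passive sample complexity of order $k/(\eps\ln k)$. For polynomials, the saving over $dk/\eps$ disappears once the degree reaches order $\ln k$. The two theorems also determine the tradeoff between unlabeled and labeled data: saving a factor $t$ in samples costs $e^{\Theta(dt)}$ labels.

The last result, proved in Section~\ref{sec:agnostic}, allows arbitrary crossings, atoms, and label noise.

\begin{theorem}\label{thm:agnostic}
For any $\H$ and any $\eps\in(0,1/2)$, there is an algorithm that draws
\[
O\!\left(\frac{dk}{\eps^2}\cdot\min\left\{1,\frac{d}{\eps^3\ln k}\right\}\right)
\]
samples from an arbitrary unknown distribution $\Q$ on $\reals\times\Y$ and, with probability at least $2/3$, estimates $\inf_{g\in\F_k(\H)}\Q((x,y):g(x)\ne y)$ to within $\eps$.
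\end{theorem}

By Theorem~\ref{thm:lower}, for small fixed $\eps$ the joint dependence on $d$ and $k$ cannot be improved.

The upper bounds rest on one observation. Although $\Px$ is unknown, the number of sample points between two given sample points is a Poisson measurement of the mass between them. Signed combinations of these measurements let us average over windows whose mass is much \emph{smaller} than the typical gap in the sample, with the width of the window following a true probability density. This is an analogue, for ordered data, of extrapolating the number of unseen species \cite{gt,vv,osw,wy}.

\section{Window Statistics}\label{sec:windows}

Let $\Q$ be a distribution on $\reals\times\Y$ with marginal $\Px$, and let
\[
D(K)=\inf_{g\in\F_K(\H)}\Q((x,y):g(x)\ne y).
\]
In the testing problem $y=f(x)$, and so $D(K)=\rho(f,\F_K(\H))$.

Each of our algorithms has a parameter $m$. It draws $N\sim\mathrm{Poisson}(m)$ examples and sorts them by $x$, breaking ties at random. It gives up if $N>100m$. This has probability at most $1/100$, and we ignore it from now on.

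For $u\in(0,m)$, let $x(u)$ be the $(u/m)$-quantile of $\Px$. Take a unit-rate Poisson process on $\reals$. Mark each point $u\in(0,m)$ with an example $(x(u),y)$, where $y$ is drawn from $\Q$ given $x=x(u)$. Mark every other point with a \emph{blank}. Index the marks $(Z_i)_{i\in\mathbb Z}$ from left to right, so that $Z_1,\dots,Z_N$ are the examples. These have the law of the sorted sample. So the algorithm has access to the sequence of marks, though not to their positions $u$.

Let $g:u\mapsto g_u$ be a step function from $(0,m)$ to $\H$. Write $B(g)$ for its number of jumps, and $\er(g)=\frac1m\int_0^m\Q(y\ne g_u(x)\mid x=x(u))\dd u$. Then
\begin{equation}\label{eq:step}
D(K)=\inf\{\er(g):B(g)<K\}.
\end{equation}
Indeed, every member of $\F_K(\H)$ gives such a step function. Conversely, an atom of $\Px$ corresponds to an interval of values of $u$. If $g$ jumps inside this interval, replace $g$ there by the best of the values it takes there. This increases neither $B$ nor $\er$, and after all such replacements $g$ corresponds to a member of $\F_K(\H)$. By absorbing the shortest pieces of $g$ into their neighbors, we also get
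\begin{equation}\label{eq:drop}
D(k)\le\er(g)+(B(g)+1-k)_+/k .
\end{equation}

Let $\psi$ be a $[0,1]$-valued function of sequences of $b$ marks, which vanishes when all $b$ are blank. Draw $b$ independent uniform points from $[u,u+\delta]$, mark them as above, and sort them. Let $\bar\psi(u,\delta)$ be the expected value of $\psi$ on these marks, and define
\[
\Psi(\delta)=\int_{\reals}\bar\psi(u,\delta)\dd u .
\]
Write $\gamma_n(\delta)=e^{-\delta}\delta^n/n!$. For a \emph{kernel} $w=\sum_{n=b}^{\ell}a_n\gamma_n$ with real coefficients, let $\|w\|=\sum_n|a_n|$. Let $U_{n,i}$ be the average of $\psi$ over the $b$-term subsequences of $Z_{i+1},\dots,Z_{i+n}$, and define
\[
W_i=\sum_{n=b}^{\ell}a_nU_{n,i},\qquad T(w)=\sum_{i\in\mathbb Z}W_i .
\]
Each $W_i$ depends on $\ell$ consecutive marks, satisfies $|W_i|\le\|w\|$, and vanishes unless $-\ell\le i<N$. Call the index $i$ \emph{relevant} if $\psi$ is nonzero on some subsequence of $Z_{i-\ell+1},\dots,Z_{i+\ell-1}$. At most $N+2\ell$ indices are relevant.

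We use the Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{lp}. Combined with the Mecke equation, it says that a square-integrable function $F$ of a Poisson process $\eta$ satisfies
\begin{equation}\label{eq:poincare}
\Var(F)\le\E\sum_{z\in\eta}\big(F(\eta)-F(\eta\setminus\{z\})\big)^2 .
\end{equation}

\begin{lemma}\label{lem:window}
We have $\E[T(w)]=\int_0^\infty w(\delta)\Psi(\delta)\dd\delta$, and $\Var(T(w))$ is at most $4\ell^2\|w\|^2$ times the expected number of relevant indices.
\end{lemma}
\begin{proof}
The sum $\sum_iU_{n,i}$ has one term for each pair of points $u<u+\delta$ of the process with exactly $n$ points between them. An interval of length $\delta$ contains exactly $n$ points with probability $\gamma_n(\delta)$, and these are then independent and uniform. The multivariate Mecke equation \cite[Theorem 4.4]{lp} therefore gives $\E\sum_iU_{n,i}=\iint\gamma_n(\delta)\bar\psi(u,\delta)\dd u\dd\delta$, which proves the first claim.

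Deleting the point with index $i$ replaces $\ell$ terms of $T(w)$ by $\ell-1$ new terms. All of these depend only on $Z_{i-\ell+1},\dots,Z_{i+\ell-1}$. So the change is at most $2\ell\|w\|$, and it is zero unless $i$ is relevant. Now apply \eqref{eq:poincare}.
\end{proof}

The next lemma provides nonnegative kernels concentrated on small values of $\delta$. A nonnegative kernel, the Fej\'er polynomial, was used for support size in \cite{bgy}.

\begin{lemma}\label{lem:kernel}
Let $\alpha\ge1$ and $L\ge0$ be integers, and let $t\ge1$. Each of the following properties is satisfied by some $\phi=\sum_{n=\alpha}^{\alpha+2L}a_n\gamma_n$ with $\|\phi\|\le64^{L+\alpha}$.
\begin{enumerate}
\item[(a)] $\phi$ is a probability density on $(0,\infty)$ with mean at most $\frac{(\alpha+1)(\alpha+3)}{L+\alpha+3}$.
\item[(b)] $\int_0^\infty|\phi(\delta)-t\gamma_\alpha(t\delta)|\dd\delta\le2^{\alpha+1}e^{-L/t}$.
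\end{enumerate}
\end{lemma}
\begin{proof}
The Laguerre polynomials $\Lag_j^{\alpha}(\delta)=\sum_{i=0}^j\binom{j+\alpha}{j-i}\frac{(-\delta)^i}{i!}$ are orthogonal with respect to the density $\gamma_\alpha$, and satisfy \cite[Section 5.1]{szego}
\[
\int(\Lag_j^\alpha)^2\gamma_\alpha=\binom{j+\alpha}{\alpha},\qquad
\sum_{j\ge0}\Lag_j^\alpha(\delta)z^j=\frac{e^{-\delta z/(1-z)}}{(1-z)^{\alpha+1}},\qquad
\sum_{j\le L}\Lag_j^\alpha=\Lag_L^{\alpha+1}.
\]
In both parts we take $\phi=v^2\gamma_\alpha$, where $v=\sum_{j\le L}c_j\Lag_j^\alpha$ and $\int v^2\gamma_\alpha\le1$. This forces $|c_j|\le1$. Let $\bar v$ be obtained from $v$ by replacing the coefficient of each power of $\delta$ by its absolute value. For $\delta\ge0$,
\[
\bar v(\delta)\le\Lag_L^{\alpha+1}(-\delta)\le2^{L+\alpha+1}\sum_{i\le L}\frac{\delta^i}{i!}\le2^{L+\alpha+1}4^Le^{\delta/4}.
\]
Hence $\|\phi\|\le\int\bar v^2\gamma_\alpha\le2^{6L+3\alpha+3}\le64^{L+\alpha}$.

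For (a), take $v$ proportional to $\Lag_L^{\alpha+2}=\sum_{j\le L}\Lag_j^{\alpha+1}=\sum_{j\le L}(L-j+1)\Lag_j^\alpha$, scaled so that $\int\phi=1$. Since $\delta\gamma_\alpha=(\alpha+1)\gamma_{\alpha+1}$, orthogonality gives
\begin{align*}
\int\delta\,(\Lag_L^{\alpha+2})^2\gamma_\alpha&=(\alpha+1)\sum_{j\le L}\binom{j+\alpha+1}{\alpha+1}=(\alpha+1)\binom{L+\alpha+2}{\alpha+2},\\
\int(\Lag_L^{\alpha+2})^2\gamma_\alpha&\ge\sum_{j\le L}\binom{L-j+2}{2}\binom{j+\alpha}{\alpha}=\binom{L+\alpha+3}{\alpha+3}.
\end{align*}
Taking the ratio gives the bound on the mean.

For (b), let $z=\frac{t-1}{t+1}\le e^{-2/t}$ and
\[
v_\infty(\delta)=(1-z^2)^{(\alpha+1)/2}\sum_{j\ge0}z^j\Lag_j^\alpha(\delta)=t^{(\alpha+1)/2}e^{-(t-1)\delta/2}.
\]
Then $v_\infty(\delta)^2\gamma_\alpha(\delta)=t\gamma_\alpha(t\delta)$, which integrates to $1$. Let $v$ consist of the terms with $j\le L$. We have
\[
\int(v_\infty-v)^2\gamma_\alpha=(1-z^2)^{\alpha+1}\sum_{j>L}z^{2j}\binom{j+\alpha}{\alpha}\le z^L(1+z)^{\alpha+1}\le2^{\alpha+1}e^{-2L/t}.
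\]
By Cauchy--Schwarz, $\int|v_\infty^2-v^2|\gamma_\alpha$ is at most twice the square root of this.
\end{proof}

\section{Noise Sensitivity of Tuples}\label{sec:ns}

In this section and the next, $y=f(x)$, the distribution $\Px$ separates $\H$, and $r=d+1$. A set of examples is \emph{consistent} if some $h\in\H$ agrees with all of them.

Let $\H_+=\{h\in\H:\Px(h=f)>0\}$. By \eqref{eq:sep}, $\H_+$ is countable, and almost every $x$ has at most one $h\in\H_+$ with $h(x)=f(x)$. We call this $h$ the \emph{color} of $x$. If there is no such $h$, then $x$ is uncolored.

\begin{lemma}\label{lem:color}
Almost surely, $r$ independent points from $\Px$ are consistent if and only if they share a color.
\end{lemma}
\begin{proof}
Let $\pi$ be the probability that some $h\notin\H_+$ agrees with $f$ on all $r$ points. It suffices to show that $\pi=0$. Draw $n$ points and condition on $r$ of them. If some $h\notin\H_+$ agrees with $f$ on these $r$, then almost surely it agrees with $f$ on none of the others. So the sets $\{x:h(x)=f(x)\}$, $h\in\H$, induce at least $\pi\binom nr$ distinct subsets of the $n$ points in expectation. These sets have VC dimension at most $d$, so Sauer's lemma gives $\pi\binom{n}{d+1}\le(n+1)^d$. Let $n\to\infty$.
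\end{proof}

Give each $u\in(0,m)$ the color of $x(u)$, and give all other $u\in\reals$ one additional color, blank. Take $b=r$. Let $\psi=0$ if the $r$ marks are all blank, or are all examples and are consistent. Let $\psi=1$ otherwise. If $\beta_a(u)$ denotes the fraction of $[u,u+\delta]$ having color $a$, then Lemma~\ref{lem:color} gives
\begin{equation}\label{eq:ns}
\Psi(\delta)=\int_\reals\Big(1-\sum_a\beta_a(u)^r\Big)\dd u .
\end{equation}
This quantity plays the role of the noise sensitivity in \cite{bbby,hy}. Put
\[
\omega(\tau)=1-\tau^r-(1-\tau)^r,\qquad\kappa=\int_0^1\omega(\tau)\dd\tau=\frac{r-1}{r+1}\in[1/3,1).
\]

\begin{lemma}\label{lem:yes}
If $f\in\F_k(\H)$, then $\Psi(\delta)\le(k+1)\kappa\delta$ for all $\delta>0$.
\end{lemma}
\begin{proof}
Up to a null set, the coloring of $\reals$ is a step function with at most $k+1$ jumps. Points that do not share a color must lie on both sides of some jump. For a jump at $u_0$, the probability of this, integrated over $u$, is $\int_{u_0-\delta}^{u_0}\omega((u_0-u)/\delta)\dd u=\kappa\delta$.
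\end{proof}

The converse holds with the same constant $\kappa$, and for any distribution of $\delta$. Its first step combines the voting argument of \cite{bbby,hy} with a random threshold and the coarea formula, an idea from Neeman's analysis of testing surface area \cite{neeman}.

\begin{lemma}\label{lem:no}
Let $\phi$ be a probability density on $(0,\infty)$ for which
\[
A_1=\int\frac{\phi(\delta)\Psi(\delta)}{\kappa\delta}\dd\delta\qquad\text{and}\qquad A_2=\int\phi(\delta)\Psi(\delta)\dd\delta
\]
are finite. Then $D(\lceil A_1\rceil+3)\le24A_2/m$.
\end{lemma}
\begin{proof}
In this proof, $g$ denotes a step function from $\reals$ to the set of colors. Let $B(g)$ be its number of jumps, and let $\mis(g)$ be the Lebesgue measure of the set of $u$ that do not have color $g(u)$. We first construct, for each $\delta$, a random $g$ with
\begin{equation}\label{eq:round}
\E[B(g)]\le\frac{\Psi(\delta)}{\kappa\delta},\qquad\E[\mis(g)]\le3\Psi(\delta).
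\end{equation}
We then average over $\delta$ and extract a single good function.

The function $\beta=\max_a\beta_a$ is $(1/\delta)$-Lipschitz and equals $1$ outside $[-\delta,m]$. The integrand in \eqref{eq:ns} is at least $\omega(\beta(u))$, and also at least $1-\beta(u)$. Draw $\tau\in(1/2,1)$ with density $2\omega/\kappa$. Let $g_\tau(u)$ be the majority color of $[u',u'+\delta]$, where $u'$ is the largest point with $u'\le u$ and $\beta(u')\ge\tau$.

Two points of $\{\beta\ge\tau\}$ with different majority colors are at least $(2\tau-1)\delta$ apart, so $g_\tau$ has finitely many jumps. Each jump is the right endpoint of a component of $\{\beta<\tau\}$, and $\beta=\tau$ at both endpoints of that component. An endpoint shared by two components is a strict local maximum of $\beta$, and there are only countably many of these. Hence $|\beta^{-1}(\tau)|\ge2B(g_\tau)$ for almost every $\tau$. By the coarea formula,
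\[
\frac{\Psi(\delta)}{\delta}\ge\int\omega(\beta(u))|\beta'(u)|\dd u\ge\int_{1/2}^1\omega(\tau)\,|\beta^{-1}(\tau)|\dd\tau\ge\kappa\,\E[B(g_\tau)].
\]

Now let $g(u)=g_\tau(u-\sigma)$, with $\sigma$ independent and uniform on $[0,\delta]$. Averaging over $\sigma$ first,
\[
\E[\mis(g)]=\E\int\big(1-\beta_{g_\tau(u)}(u)\big)\dd u\le\int\big(1-\beta(u)+\P(\tau>\beta(u))\big)\dd u .
\]
The density of $\tau$ is nonincreasing on $(1/2,1)$, so $\P(\tau>\beta(u))\le2(1-\beta(u))$. This proves \eqref{eq:round}.
\medskip

Drawing $\delta$ from $\phi$ gives a random $g$ with $\E[B(g)]\le K:=\lceil A_1\rceil$ and $E:=\E[\mis(g)]\le3A_2$. We claim that some step function has at most $K+2$ jumps and $\mis\le8E$. This is immediate if $\P(B(g)\le K)\ge1/2$.

Otherwise let $a=\E(B(g)-K)_+>0$. By Markov's inequality, there is an outcome $g_2$ with $K<B(g_2)\le K+4a$ and $\mis(g_2)\le4E$. Since $\E(K-B(g))_+\ge a$, there is also an outcome $g_1$ with $B(g_1)<K$ and $\mis(g_1)\le(K-B(g_1))E/a$.

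Let $n=B(g_2)-K$. Consider the number of jumps of $g_2$ in $(-\infty,u]$ minus the number of jumps of $g_1$ there. As $u$ increases, this goes from $0$ to $n+K-B(g_1)$ in steps of $\pm1$. Cut the line where it first reaches $n,2n,3n,\dots$. This produces at least $(K-B(g_1))/n$ disjoint intervals, on each of which $g_2$ has exactly $n$ more jumps than $g_1$. One of these intervals contributes at most $nE/a\le4E$ to $\mis(g_1)$. Use $g_1$ on that interval and $g_2$ elsewhere. The result has at most $B(g_2)-n+2=K+2$ jumps and $\mis\le8E$, as claimed.

Finally, restrict this function to $(0,m)$ and replace the blank color by any member of $\H$. Then $\er\le8E/m$, and the lemma follows from \eqref{eq:step}.
\end{proof}

\section{Passive and Active Testing}\label{sec:testing}

Let $M=k$ for the passive tester and $M=\min\{q,k\}$ for the active tester. Let $L=\lfloor(\ln M)/2000\rfloor$ if this number is at least $d$, and let $L=0$ otherwise. Set
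\[
\alpha=d+2,\qquad\ell=\alpha+2L,\qquad\mu=\frac{(d+3)(d+5)}{L+d+5},\qquad m=\frac{100k\mu}{\eps}.
\]
Then $\mu=O(d^2/(d+\ln M))$, so $100m$ satisfies the bounds on $s$ in Theorem~\ref{thm:upper}.

Let $\phi$ be the density from Lemma~\ref{lem:kernel}(a), which has mean at most $\mu$. Define $w_1(\delta)=\phi(\delta)/(\kappa\delta)$ and $w_2(\delta)=\phi(\delta)/\mu$. Since $\gamma_n(\delta)/\delta=\gamma_{n-1}(\delta)/n$, both are linear combinations of $\gamma_r,\dots,\gamma_\ell$. With $\psi$ as in Section~\ref{sec:ns}, let $T_1=T(w_1)$ and $T_2=T(w_2)$.

The quantities $\ell$, $\ell\|w_1\|$, and $\ell\|w_2\|$ are all at most $\Gamma:=\ell(L+1)\|\phi\|$. If $L=0$, then $\phi=\gamma_\alpha$. If $L>0$, then $\alpha\le3L$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma\le3d\ \text{ if }L=0,\qquad\Gamma\le5L(L+1)64^{4L}\le e^{20L}\le M^{1/100}\ \text{ if }L>0.
\end{equation}

\begin{lemma}\label{lem:gap}
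If $f\in\F_k(\H)$, then $\max_i\E[T_i]\le k+1$. If $D(k+\Delta)\ge\eps/2$ for an integer $\Delta\in[10,k]$, then $\max_i\E[T_i]>k+1+\Delta/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:window}, $\E[T_1]=A_1$ and $\E[T_2]=A_2/\mu$. The first claim follows from Lemma~\ref{lem:yes}. If both expectations are at most $k+1+\Delta/2$, then $\lceil A_1\rceil+3\le k+\Delta$ and $A_2\le2k\mu$. Lemma~\ref{lem:no} then gives $D(k+\Delta)\le48k\mu/m<\eps/2$.
\end{proof}

When $\eps$ is very small, $f$ may be $\eps$-far from $\F_k(\H)$ and have only a few extra pieces. As in \cite{wang}, we handle this by adding a direct count. Let $R$ be the largest number of inconsistent $r$-term subsequences of $Z_1,\dots,Z_N$ such that each ends before the next begins. If $f\in\F_k(\H)$, each of these subsequences meets two pieces, so $R<k$.

\begin{theorem}\label{thm:passive}
Let $M=k$ and $\Delta=\lceil k^{3/4}\rceil$. Output \reject\ if $R\ge k$, or if $L>0$ and $\max_iT_i>k+1+\Delta/4$. Otherwise output \accept. This is a passive distribution-free $\eps$-tester for $\F_k(\H)$.
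\end{theorem}
\begin{proof}
First suppose $L=0$, so that $\mu=r+2$. Every $f\in\F_k(\H)$ is accepted, so let $D(k)\ge\eps$. Scan $(0,m)$ from left to right in phases. A phase reads $r$ points. If they share a color, it continues up to the first point not of that color. Assign that color to the interval scanned in the phase, or any $h\in\H$ if there is no shared color.

The first $r$ gaps of a phase have expected length at most $r$. After them, the part of the phase lacking the shared color has expected measure at most $1$, by the strong Markov property. So the first $k$ phases contribute at most $k(r+1)/m$ to $\er$ in expectation. By Lemma~\ref{lem:color}, each completed phase contains $r$ inconsistent points. Hence, if $R<k$, the first $k$ phases cover $(0,m)$, and by \eqref{eq:step} they contribute at least $\eps$. By Markov's inequality, this has probability at most $k(r+1)/(\eps m)\le1/100$.
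\medskip

Now suppose $L>0$, so that $k\ge e^{2000d}$. At most $4\ell$ indices have both a blank and an example within distance $\ell-1$. Every other relevant index has an inconsistent subsequence in its neighborhood, and we can select a $1/(2\ell)$ fraction of these indices with disjoint neighborhoods. So at most $2\ell(R+2)$ indices are relevant. If $\E[R]\le2k$, then Lemma~\ref{lem:window} and \eqref{eq:Gamma} give $\Var(T_i)\le32\Gamma^3k\le32k^{1.03}$. By Chebyshev's inequality,
\begin{equation}\label{eq:conc}
\E[R]\le2k\implies\P\Big(\max_i|T_i-\E[T_i]|\le\Delta/4\Big)\ge0.99 .
\end{equation}
Together with Lemma~\ref{lem:gap}, this shows that each $f\in\F_k(\H)$ is accepted with probability at least $0.99$. For $D(k)\ge\eps$ there are three cases.

\emph{Case 1: $\E[R]>2k$.} Deleting a point changes $R$ by at most $1$, and only if the point is among the $rR$ points of a fixed optimal family. By \eqref{eq:poincare}, $\Var(R)\le r\E[R]$. Hence $\P(R<k)\le4r/\E[R]\le0.01$.

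\emph{Case 2: $\E[R]\le2k$ and $D(k+\Delta)\ge\eps/2$.} The tester rejects with probability at least $0.99$, by Lemma~\ref{lem:gap} and \eqref{eq:conc}.

\emph{Case 3: $D(k+\Delta)<\eps/2$.} Some $K\in\{k+1,\dots,k+\Delta\}$ has $D(K)<D(K-1)-\frac{\eps}{2\Delta}$. Choose $g\in\F_K(\H)$ with $\rho(f,g)<D(K-1)-\frac{\eps}{2\Delta}$. Then $g$ has exactly $K$ pieces, and adjacent pieces use different members of $\H$. Within each piece, the set where $f=g$ has mass at least $\frac{\eps}{2\Delta}$, since otherwise absorbing the piece into a neighbor would give error below $D(K-1)$.

The number of examples in each of these $K\le2k$ sets is Poisson with mean at least $25\mu k^{1/4}\ge k^{1/5}$, while $r\le\ln k$. By a Chernoff bound and a union bound, with probability at least $0.99$ every set contains at least $r$ examples. For each $j<K$, take the last $d$ examples of the $j$th set and the first example of the next set. These $r$ examples do not share a color, so they are inconsistent by Lemma~\ref{lem:color}. Thus $R\ge K-1\ge k$.
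\end{proof}

The active tester evaluates only a few terms of $T_1$ and $T_2$. It picks $J=\lfloor q/\ell\rfloor$ independent uniform indices $i\in\{-\ell,\dots,N-1\}$, and requests the labels of the examples among $Z_{i+1},\dots,Z_{i+\ell}$ for each. For each of the two kernels, it multiplies the average of the corresponding terms $W_i$ by $N+\ell$. Call the results $\widehat T_1$ and $\widehat T_2$.

\begin{theorem}\label{thm:active}
Suppose $M=\min\{q,k\}\ge(d/\eps)^{C/2}$ for a large enough numerical constant $C$, and let $\Delta=\lfloor\eps k/2\rfloor$. Output \accept\ if $\max_i\widehat T_i\le k+1+\Delta/4$, and \reject\ otherwise. This is a $q$-query distribution-free $\eps$-tester for $\F_k(\H)$.
\end{theorem}
\begin{proof}
We have $\Delta\ge10$. By \eqref{eq:step} and \eqref{eq:drop}, $D(k)\ge\eps$ implies $D(k+\Delta)\ge\eps/2$. Also $\E[\widehat T_i]=\E[T_i]$. By Lemma~\ref{lem:gap} and Chebyshev's inequality, it is enough to show that $\Var(\widehat T_i)/\Delta^2$ is at most a small constant. Conditioning on the sample and using Lemma~\ref{lem:window},
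\[
\Var(\widehat T_i)\le4\Gamma^2(m+2\ell)+\frac{\|w_i\|^2\,\E[(N+\ell)^2]}{J}.
\]
Here $m+\ell=O(dk/\eps)$, and $\Gamma\le3dM^{1/100}$ by \eqref{eq:Gamma}. It follows that $\Var(\widehat T_i)/\Delta^2=O((d/\eps)^5M^{-0.9})$. Since $d/\eps\ge2$, this is small enough when $C$ is large.
\end{proof}

Theorem~\ref{thm:upper} follows. Its first part is Theorem~\ref{thm:passive}. For the second part, if $q$ is at least the sample size of the passive tester, use that tester. Otherwise $(d/\eps)^C\le q=O(dk/\eps)$. Then $k\ge(d/\eps)^{C/2}$ for large $C$, and Theorem~\ref{thm:active} applies.

\section{The Lower Bound}\label{sec:lower}

We use moment matching at Chebyshev nodes, as in the lower bounds for support size \cite{wy}, with two additions. We leave the first $d$ moments unmatched, which produces the factor $d^2$. We also control likelihood ratios pointwise, so that the unlabeled data cannot direct the tester to informative points.

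Let $M=\min\{q,k\}$ and $L=\lceil c_1(d+\ln M)\rceil$, for a large numerical constant $c_1$. Let $\lambda_0=c_2d^2/L$, where $c_2=e^{-10}/1000$. For the last assertion of Theorem~\ref{thm:lower}, read $d=1$ throughout this section.

\begin{lemma}\label{lem:moments}
There are finitely supported positive measures $\nu,\nu'$ on $[\lambda_0,\infty)$ such that
\begin{enumerate}
\item[(a)] $\nu(\{\lambda_0\})=1$, $\nu'(\{\lambda_0\})=0$, and $\int_{\lambda>\lambda_0}\lambda\dd(\nu+\nu')\le0.003\lambda_0$;
\item[(b)] $\big|\int\gamma_j\dd(\nu-\nu')\big|\le\frac{1}{100M}\int\gamma_j\dd(\nu+\nu')$ for every $j>d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be the Chebyshev polynomial of degree $L$, rescaled to the interval $[d^2/L,L/12]$. Let $\lambda_1,\dots,\lambda_{L+1}$ be its extremal points, and let $p_1,\dots,p_{L+1}$ be the Lagrange basis at these points. The numbers $p_i(\lambda_0)$ alternate in sign, as do the values $G(\lambda_i)=\pm1$. Hence
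\[
\sum_i|p_i(\lambda_0)|=|G(\lambda_0)|\le\cosh\big(L\operatorname{arcosh}(1+48d^2/L^2)\big)\le e^{10d}.
\]
Let $\sigma$ be the signed measure with mass $1$ at $\lambda_0$ and mass $-p_i(\lambda_0)(\lambda_0/\lambda_i)^{d+1}$ at each $\lambda_i$, $i\ge1$. By Lagrange interpolation, $\int\lambda^n\dd\sigma=0$ for $d<n\le L$. Also
\[
\int_{\lambda>\lambda_0}\lambda\dd|\sigma|\le(c_2e^{10})^d\lambda_0\le0.001\lambda_0 .
\]
In particular $|\int\lambda^n\dd\sigma|\le2(L/12)^n$ for all $n$. For $j>d$, expanding $e^{-\lambda}$ gives
\[
\Big|\int\gamma_j\dd\sigma\Big|\le\sum_{i:\,i+j>L}\frac{2(L/12)^{i+j}}{i!\,j!}\le\frac{2}{3^L}\sum_{i\ge0}\frac{(L/4)^{i+j}}{i!\,j!}\le2e^{-L/2}\gamma_j(L/4).
\]
Let $\nu$ and $\nu'$ be the positive and negative parts of $\sigma$, each with an added atom of mass $\xi=0.004\lambda_0/L$ at the point $L/4$. Then (a) holds. Since $\int\gamma_j\dd(\nu+\nu')\ge2\xi\gamma_j(L/4)$, the ratio in (b) is at most $e^{-L/2}/\xi=O(L^2e^{-L/2})$. This is at most $1/(100M)$ when $c_1$ is large.
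\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=\lfloor k/2\rfloor$, and call the intervals $(i-1,i]$, $i=1,\dots,n$, \emph{slots}. Each slot independently receives a weight $\lambda$ and a type, \emph{plain} or \emph{striped}. In the \textsc{yes} experiment, their joint law is proportional to $\nu$ on plain slots and $\nu'$ on striped slots. In the \textsc{no} experiment, $\nu$ and $\nu'$ are exchanged. The interval $(n,n+1]$ receives weight $\Lambda=n\lambda_0/(24\eps)$. Spread each weight uniformly over its interval, and normalize to obtain $\Px$. This distribution is absolutely continuous, so it separates $\H$.

Each slot also receives an independent random pair $h,h'\in\H$. For polynomials, $h$ has independent standard normal coefficients and $h'=h+\zeta$, for a small $\zeta>0$. For the last assertion of the theorem, $(h,h')$ is a fixed pair of distinct functions in uniformly random order. On a plain slot, $f=h$. On the four quarters of a striped slot, $f$ equals $h,h',h,h'$ in turn. On $(n,\infty)$, $f$ is a fixed member of $\H$, and the leftmost piece is extended to $-\infty$.

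By Lemma~\ref{lem:moments}(a) and Markov's inequality, with probability at least $0.97$ the slots of weight greater than $\lambda_0$ have total weight at most $0.1n\lambda_0$. On this event there are at most $0.1n$ such slots. In the \textsc{yes} experiment, $f$ then has at most $n+3\lfloor0.1n\rfloor+1\le k$ pieces.

In the \textsc{no} experiment, on the same event, at least $0.9n$ slots are striped and have weight $\lambda_0$. Around each boundary between two quarters of such a slot, take the centered open interval of length $1/4$. This gives at least $2.7n$ disjoint intervals. A function in $\F_k(\H)$ has at most $k-1\le2n$ breakpoints, so it equals a single member of $\H$ on each of at least $0.7n$ of these intervals. On each of those, it disagrees with $f$ on weight at least $\lambda_0/8$. The total weight is at most $2\Lambda$, so $\rho(f,\F_k(\H))\ge0.7n\lambda_0/(16\Lambda)\ge\eps$.

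Suppose a tester has $1\le s\le\Lambda/1000$. Draw a Poisson process whose intensity is the unnormalized weight, put its points in random order, and run the tester on the first $s$. There are enough points with probability at least $0.99$. So the acceptance probabilities in the two experiments differ by at least $1/3-2(0.03+0.01)>1/4$.

On the other hand, the unlabeled points have the same law in both experiments, because the weights do. Condition on these points. The label vectors of different slots are then independent, and we compare their laws in the two experiments for a slot containing $j$ points.

If $j>d$, the conditional probabilities that the slot is striped differ by at most $1/(100M)$, by Lemma~\ref{lem:moments}(b). This also bounds the total variation distance between the laws of its labels.

If $j\le d$, the labels say almost nothing about the type. For polynomials, the values of $h$ at $j$ distinct points form a nondegenerate Gaussian vector, so the distance tends to $0$ with $\zeta$. By dominated convergence, we may fix $\zeta$ so that the expected sum of these distances over all such slots is at most $0.01$. In the other construction $j\le1$, and the distance is $0$ by symmetry.

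Couple the two experiments optimally and independently in each slot, and reveal all the labels in a slot when the tester first queries it. At most $M$ slots are revealed. So the two runs differ with probability at most $M/(100M)+0.01=0.02$, which is a contradiction. Therefore $s>\Lambda/1000=\Omega(d^2k/(\eps L))$.
\end{proof}

\section{Estimating the Best Error Rate}\label{sec:agnostic}

We now prove Theorem~\ref{thm:agnostic}, so $\Q$ is arbitrary and \eqref{eq:sep} is not assumed. Like Blum and Hu \cite{bh}, we approximate the global optimum by optimizing within short windows. Here the windows are reached through Lemma~\ref{lem:kernel}(b), without queries.

It suffices to estimate $D(k)$ to within $O(\eps)$, where $1/\eps\ge3$ is an integer. For a large numerical constant $c_3$, let
\[
b=\lceil c_3d/\eps^3\rceil,\qquad t=\frac{\ln k}{1000b}.
\]
If $t<1$, output the smallest empirical error rate of $\F_k(\H)$ on $O(dk/\eps^2)$ samples. This is accurate by uniform convergence, and meets the claimed bound. So suppose $t\ge1$, which implies $\ln k\ge1000/\eps^3$, and set
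\[
m=\frac{(b+1)\eps k}{t}=O\!\left(\frac{d^2k}{\eps^5\ln k}\right),\qquad\delta_0=\frac{m}{\eps k}=\frac{b+1}{t}.
\]

We replace the constraint on the number of pieces by a penalty. For $\theta\ge0$, define $V(\theta)=\inf_g\{\er(g)+\theta B(g)/k\}$, where $g$ ranges over step functions from $(0,m)$ to $\H$.

\begin{lemma}\label{lem:dual}
We have $V(\theta)-\theta\le D(k)$ for all $\theta\ge0$, and $V(\theta)-\theta\ge D(k)-4\eps$ for some $\theta\in\{\eps,2\eps,\dots,1\}$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:step}. For the second, divide $(0,m)$ into $\eps^{-2}$ equal cells, and let $B'(g)$ count the jumps interior to cells. Since $\eps^{-2}\le\eps k$, \eqref{eq:drop} gives, for every $g$,
\begin{equation}\label{eq:cells}
D(k)\le\er(g)+(B'(g)/k-1)_++\eps .
\end{equation}
The objective $\er(g)+\theta B'(g)/k$ is a sum over cells, and its infimum is at most $V(\theta)$. For $\theta=i\eps$, choose $g_i$ so that its term in each cell is within $\eps^3$ of the infimum and is at most $\eps^2$. (A function without jumps meets the latter bound.) Then $g_i$ has at most $\eps k$ jumps in each cell.

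If $B'(g_1)\le k$, then \eqref{eq:cells} gives $D(k)\le V(\eps)+2\eps$. If $B'(g_{1/\eps})>k$, it gives $D(k)\le V(1)-1+2\eps$. Otherwise $B'(g_i)>k\ge B'(g_{i+1})$ for some $i$. Changing $g_{i+1}$ into $g_i$ one cell at a time, we reach a function $g$ with $k\le B'(g)\le k+\eps k$. The infimum in each cell is nondecreasing in $\theta$, so
\[
\er(g)+i\eps\le\er(g)+i\eps B'(g)/k\le V((i+1)\eps)+\eps .
\]
Now \eqref{eq:cells} gives the claim with $\theta=(i+1)\eps$.
\end{proof}

Define $\psi_\theta$ on sequences of $b$ marks as follows. If some mark is blank, $\psi_\theta=0$. Otherwise, consider all ways of making $j\ge0$ cuts in the sequence and using one $h\in\H$ on each block. Let $\psi_\theta$ be the minimum, over these, of the fraction of mistakes plus $\theta\eps j$. Let $\Psi_\theta$ be the associated function from Section~\ref{sec:windows}. Since $\psi_\theta\le1$, the value $\bar\psi_\theta(u,\delta)$ is at most the fraction of $[u,u+\delta]$ lying in $(0,m)$. Hence $0\le\Psi_\theta(\delta)\le m$ for every $\delta$.

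\begin{lemma}\label{lem:local}
If $\theta\in[4\eps,2]$ and $|\delta/\delta_0-1|\le\eps$, then
\[
V(\theta-3\eps)-O(\eps)\le\Psi_\theta(\delta)/m\le V(\theta+4\eps)+O(\eps).
\]
\end{lemma}
\begin{proof}
Consider a window $I=[u,u+\delta]$ contained in $(0,m)$. Let $\er_I(g)$ be the average error of $g$ over $I$, and let $B_I(g)$ be its number of jumps in $I$. Define $V_I(\theta)=\inf_g\{\er_I(g)+\theta\eps B_I(g)\}\in[0,1]$.

For a class of VC dimension $v$, with probability at least $1-\eta$, all empirical frequencies on $b$ independent points are within $O(\sqrt{(v+\ln(1/\eta))/b})$ of their means \cite[Section 3]{bbl}. For each $j\ge0$, apply this to the functions with $j$ jumps, with $v=10d(j+1)$ and $\eta=\eps2^{-j-1}$. If $c_3$ is large, then with probability at least $1-\eps$, every $g$ has empirical error within $\eps(1+\eps B_I(g))$ of $\er_I(g)$. Therefore
\[
V_I(\theta-\eps)-2\eps\le\bar\psi_\theta(u,\delta)\le V_I(\theta+\eps)+2\eps .
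\]
Windows not contained in $(0,m)$ contribute at most $2\delta=O(\eps m)$ to $\Psi_\theta(\delta)$. It remains to bound $\frac1m\int_0^{m-\delta}V_I(\theta\pm\eps)\dd u$.

For the upper bound, restrict a single $g$ to each window. This gives
\[
\frac1m\int_0^{m-\delta}V_I(\theta+\eps)\dd u\le\er(g)+(\theta+\eps)\frac{\delta}{\delta_0}\frac{B(g)}{k}\le\er(g)+(\theta+4\eps)\frac{B(g)}{k}.
\]

For the lower bound, tile the line by windows of length $\delta$ with a uniformly random offset, and keep the windows contained in $(0,m)$. Join nearly optimal functions from these windows, and extend the result to $(0,m)$ without further jumps. The joins add at most $m/\delta\le2\eps k$ jumps, and the uncovered part has length at most $2\delta$. Since $\theta-3\eps\le(\theta-\eps)\delta/\delta_0$, we obtain
\[
V(\theta-3\eps)\le\frac{\delta}{m}\sum_IV_I(\theta-\eps)+O(\eps).
\]
Averaging over the offset completes the proof.
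\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agnostic}]
Take $\phi$ from Lemma~\ref{lem:kernel}(b), with $\alpha=b$ and $L=\lceil2bt\rceil$. Then $\|\phi\|\le k^{1/50}$ and $\ell=b+2L\le\ln k$. Let $T_\theta$ be the statistic $T(\phi)$ formed from $\psi_\theta$. The algorithm outputs
\[
\max_{\theta\in\{4\eps,5\eps,\dots,1+3\eps\}}\big(T_\theta/m-\theta\big).
\]

The kernel $\phi$ is within $2^{b+1}e^{-2b}\le\eps$ in $L_1$ of the density $t\gamma_b(t\delta)$. That density has mean $\delta_0$ and variance $\delta_0^2/(b+1)$, so it gives probability at least $1-\eps$ to $|\delta/\delta_0-1|\le\eps$. Since $0\le\Psi_\theta\le m$, Lemmas~\ref{lem:window} and~\ref{lem:local} give
\[
V(\theta-3\eps)-O(\eps)\le\E[T_\theta]/m\le V(\theta+4\eps)+O(\eps).
\]
Also $m\ge k/\ln k$, so Lemma~\ref{lem:window} gives $\Var(T_\theta/m)\le4\ell^2\|\phi\|^2(m+2\ell)/m^2\le k^{-1/2}$. By Chebyshev's inequality, with probability at least $1-\eps^{-3}k^{-1/2}\ge0.99$, all $1/\eps$ of the values $T_\theta/m$ are within $\eps$ of their means. On this event, Lemma~\ref{lem:dual} shows that the output is within $O(\eps)$ of $D(k)$.
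\end{proof}

\section{Open Problem on the Dependence on the Accuracy}

Theorems~\ref{thm:upper} and~\ref{thm:lower} match in every parameter. Theorem~\ref{thm:agnostic} is optimal in $d$ and $k$, but it improves on agnostic learning only when $\ln k$ is large compared with $d/\eps^3$.\\

\noindent{\bf Open Problem:} Under an unknown distribution, can the error rate of the best union of $k$ intervals be estimated to within $\eps$ from $O(k/(\eps^2\ln k))$ samples?\\

A related question is whether \eqref{eq:sep} can be removed from Theorem~\ref{thm:upper}, for instance for polynomials under distributions with atoms. Theorem~\ref{thm:agnostic} supplies a passive tester for that case with the optimal dependence on $d$ and $k$, so only the dependence on $\eps$ is in doubt.

\section*{Bibliography}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
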